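\documentclass{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{question}[theorem]{Question}

\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\cO}{\mathcal O}
\newcommand{\cP}{\mathcal P}
\newcommand{\SO}{\mathrm{SO}}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\Spin}{\mathrm{Spin}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\DeclareMathOperator{\tr}{tr}

\begin{document}

\title[Values of words in orthogonal groups]{Regular semisimple values of words\\ in orthogonal groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We consider the question whether a nontrivial group word takes every regular semisimple element of a complex simple algebraic group as a value. Gordeev, Kunyavskii and Plotkin showed that it does outside the types $A_n$ with $n>1$, $D_n$ with $n$ odd, and $E_6$. We answer the question affirmatively for all words in type $D_n$, for every odd $n\ge 7$. The main step is to show that the characteristic polynomials omitted by a word on $\SO_{10}$ lie in a hyperplane.
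\end{abstract}

\thanks{2020 {\em Math. Subj. Class.} Primary: 20G15; Secondary: 20F70, 20G20.}
\maketitle

\section{Introduction}

Fix a nontrivial element $w$ of a free group of rank $d$, and let $G$ be a simple algebraic group over $\C$. Write $w(G)=\{w(g_1,\dots,g_d)\,|\,g_j\in G\}$ for the set of values of $w$. This paper deals with the following problem:

\smallskip
\centerline{\em Does $w(G)$ contain every regular semisimple element of $G$?}

\smallskip\noindent
By a theorem of Borel \cite{Bo}, $w(G)$ contains a dense open subset of $G$. It need not be all of $G$: a nonscalar matrix of trace $-2$ is not a square in $\SL_2$. Borel's theorem gives no control over the open set, which a priori depends on $w$. The problem asks whether the most natural open set serves all words at once. We refer to \cite{KKP,GKP2} for surveys on surjectivity of word maps.

For $\SL_2$ the answer is positive, because the trace of $w$ is a nonconstant polynomial; see Bandman and Zarhin \cite{BZ}. It is therefore positive whenever $G$ contains $\operatorname{rank}G$ commuting subgroups of type $A_1$. In this way Gordeev, Kunyavskii and Plotkin \cite{GKP1} solved the problem for all types except
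$$A_n\ (n>1),\qquad D_n\ (n \text{ odd}),\qquad E_6.$$
These are the types whose Weyl group does not contain $-1$. We are not aware of a published solution, valid for all words, for any of them. Our main result settles the second family, apart from its two smallest members.

\begin{theorem}[Corollary \ref{reg}]\label{intro1}
Let $G$ be a simple algebraic group of type $D_n$, where $n\ge 7$ is odd. For every nontrivial word $w$, the set $w(G)$ contains all regular semisimple elements of $G$.
\end{theorem}

The bound on $n$ does not depend on $w$. Together with \cite{GKP1}, the theorem solves the problem for $\SO_N$ and $\Spin_N$ for every $N\ge 3$ other than $6$ and $10$. We do not solve it for the types $A_n$ ($n>1$, including $A_3=D_3$), $D_5$ and $E_6$.

Theorem \ref{intro1} is deduced from a statement about the single group $\SO_{10}$. Let $\mathcal H$ be the $6$-dimensional space of polynomials $\sum_{j=0}^{10}c_jz^j$ with $c_j=c_{10-j}$. Its members with $c_0=1$ are exactly the polynomials $\det(1+zg)$, $g\in \SO_{10}$. Borel's theorem says that those omitted by $w$ satisfy some polynomial equation. We show that they satisfy a linear one.

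\begin{theorem}[Theorem \ref{hyper}]\label{intro2}
For every nontrivial word $w$ there is a nonzero linear form $L$ on $\mathcal H$ such that each $\chi\in\mathcal H$ with $\chi(0)=1$ and $L(\chi)\ne0$ equals $\det(1+zg)$ for some $g\in w(\SO_{10})$.
\end{theorem}

Let us indicate the proof. We construct a family of values of $w$ depending on $(s,t)\in\C^4\times\C$, in which prescribing $c_1,\dots,c_4$ cuts out a curve that is finite over the $t$-line. If a value of $c_5$ is omitted, we get a unit on this curve, and its norm must be constant. The coefficient of $t^2$ in the norm gives the form $L$. The main point is to prove that $L\neq0$ for an arbitrary word. For this we let three eigenvalues tend to infinity. In the limit $L$ becomes a sum of squares of real numbers attached to products of rotations of $\R^3$.

\section{Preliminaries}\label{pre}

Every free group of finite rank embeds in the free group on $x,y$, and substituting words for the variables of $w$ can only shrink $w(G)$. A power of a single letter can be replaced by a power of $xy$. After conjugating, we may thus assume throughout that
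$$w=x^{k_1}y^{l_1}\cdots x^{k_m}y^{l_m},\qquad m\ge1,\quad k_j,l_j\neq0 .$$

Let $K$ be the field of Puiseux series in $\varepsilon$ over $\C$. It is algebraically closed and has a non-archimedean absolute value with $|\varepsilon|<1$. We denote its valuation ring by $\cO$, and congruence modulo the maximal ideal by $\equiv$. The residue field is $\C$.

We use the following standard facts about a polynomial map $\Phi:\C^r\to\C^r$. If every point of $K^r$ whose image lies in $\cO^r$ lies itself in $\cO^r$, then $\Phi$ is proper, and hence finite. In that case $\Phi$ is surjective and flat \cite[Theorem 23.1]{Mat}. Each polynomial $P$ on the source then has a trace $\operatorname{Tr}_\Phi P$, which is a polynomial on the target, and
\begin{equation}\label{trace}
(\operatorname{Tr}_\Phi P)(\alpha)=\sum_{\Phi(\sigma)=\alpha}\operatorname{mult}(\sigma)P(\sigma)\qquad(\alpha\in K^r),
\end{equation}
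where the multiplicities are positive integers.

Let $V=\C^{10}$ have the basis $e_0,f_0,\dots,e_3,f_3,p_2,p_3$. We give it the symmetric bilinear form with $(e_j,f_j)=1$, $(p_j,p_j)=1$, and all other products of basis vectors zero. Put $q(v)=(v,v)/2$, $V_3=\la e_3,f_3,p_3\ra$ and $V_7=V_3^\perp$. The reflection in a nonisotropic vector $v$ is denoted by $r_v$. We write $u\wedge v$ also for the skew operator $a\mapsto (u,a)v-(v,a)u$. If $u$ is isotropic and $v\perp u$, its exponential is the Eichler transformation
$$T(u,v):a\longmapsto a+(u,a)v-\big((v,a)+q(v)(u,a)\big)u .$$

Let $E$ be spanned by vectors $u_1,\dots,u_k$ chosen among the $e_j,f_j$, at most one from each pair. Let $E^*$ be obtained from $E$ by interchanging $e_j$ and $f_j$ for all $j$, and let $M_E=M_{E^*}$ be the span of the remaining basis vectors. Thus $V=E\oplus M_E\oplus E^*$ and $E^\perp=E\oplus M_E$. For an isometry $g$ of $V$, possibly with coefficients in $\C[t]$, put
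$$\Delta_E(g)=\det\big((gu_j,u_h)\big)_{j,h}.$$
Suppose that $\Delta_E(g)\in\C^\times$. Then for each $a\in M_E$ there is a unique $u\in E$ with $g(a+u)\in E^\perp$. We denote the $M_E$-component of $g(a+u)$ by $g_Ea$. The map $g_E$ is a Schur complement of $g$. It is an isometry of $M_E$, and
$$\Delta_E(g^{-1})=\Delta_E(g),\qquad (g^{-1})_E=(g_E)^{-1}.$$
In the exterior algebra $\Lambda V$, let $[E]$ be the product of $u_1,\dots,u_k$, and $[E^*]$ the product of their partners in the same order. Let $\pi_E$ be the coordinate projection of $\Lambda V$ onto $[E]\wedge\Lambda M_E$.

\begin{lemma}\label{schur}
If $\Delta_E(g)\in\C^\times$ and $\beta\in\Lambda M_E$, then
$$\pi_{E^*}\,\Lambda g\,([E]\wedge\beta)=\Delta_E(g)\,[E^*]\wedge(\Lambda g_E)\beta .$$
\end{lemma}

\begin{proof}
Let $\beta$ be a product of vectors $a\in M_E$. Replacing each $a$ by $a+u$ as above does not change $[E]\wedge\beta$. After applying $g$ we may compute modulo $E$, where $g(a+u)$ becomes $g_Ea$. All $k$ factors from $E^*$ must therefore come from $\Lambda g[E]$, in which $[E^*]$ has the coefficient $\Delta_E(g)$.
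\end{proof}

\section{A finite family of values}\label{family}

For $s=(s_0,s_1,s_2,s_3)$ and a further variable $t$ we set
\begin{align*}
v(s,t)&=s_0^2e_0+s_1^2f_0+t\,s_0s_1(p_2+ip_3),\\
A(s,t)&=T\big(e_1,v(s,t)\big)\,T(e_2,s_2p_2)\,T(e_3,s_3p_3).
\end{align*}
Since $p_2+ip_3$ is isotropic, $q(v(s,t))=s_0^2s_1^2$. For $\lambda=(\lambda_0,\dots,\lambda_3)$ let $d(\lambda)$ be the diagonal isometry which fixes $p_2,p_3$ and multiplies $e_0,e_1,e_2,e_3$ by $\lambda_0/\lambda_1$, $\lambda_0\lambda_1$, $\lambda_2$, $\lambda_3$, respectively. As $T(cu,v)=T(u,cv)$, we have
\begin{equation}\label{equi}
d(\lambda)A(s,t)d(\lambda)^{-1}=A(\lambda s,t),
\end{equation}
where $\lambda s$ is the coordinatewise product.

We call $E$ \emph{admissible} if $E=E'\oplus E''$, where $E''$ is spanned by a subset of $\{e_2,e_3\}$ and $E'$ is one of
$$0,\qquad \la e_1\ra,\qquad \la e_1,e_0\ra,\qquad \la e_1,f_0\ra .$$
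We say that $s\in\C^4$ is \emph{adapted} to $E$ if $s_j\ne0$ whenever $e_j\in E''$, and if in the last three cases $s_0s_1\neq0$, $s_0\ne0$, $s_1\neq0$, respectively. A special role is played by
$$E_0=\la e_1,e_2,e_3\ra,\qquad M=M_{E_0}=\la e_0,f_0,p_2,p_3\ra .$$

\begin{lemma}\label{site}
Let $E$ be admissible, let $s\in\C^4$ be adapted to $E$, and put $A=A(s,t)$, $v=v(s,t)$.
\begin{enumerate}
\item[(a)] $\Delta_{E^*}(A)$ is nonzero and independent of $t$.
\item[(b)] If $\dim E'=2$, then $A_{E^*}$ is independent of $t$.
\item[(c)] If $E=E_0$, then $A_{E^*}=r_vr_{p_2}r_{p_3}$.
\end{enumerate}
\end{lemma}

\begin{proof}
Write $A=TT'$ with $T=T(e_1,v)$. Then $T$ fixes $e_2,f_2,e_3,f_3$, while $T'$ fixes $e_0,f_0,e_1,f_1$ and preserves the span $V'$ of the other six basis vectors.

(a) The space $A(E'^*)=T(E'^*)$ is orthogonal to $E''^*$. So the matrix defining $\Delta_{E^*}(A)$ is block triangular, and
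$\Delta_{E^*}(A)=\Delta_{E'^*}(T)\Delta_{E''^*}(T')$.
The second factor is the product of the $-s_j^2/2$ with $e_j\in E''$. From
$$Tf_1=f_1+v-s_0^2s_1^2e_1,\qquad Tf_0=f_0-s_0^2e_1,\qquad Te_0=e_0-s_1^2e_1$$
we see that the first factor is $1$, $-s_0^2s_1^2$, $s_0^4$, $s_1^4$ in the four cases.

(b) By symmetry we may take $E'^*=\la f_1,f_0\ra$. Let $a\in M_E\subseteq V'$, and choose $u\in E''^*$ so that $a'=T'(a+u)\in V'$ is orthogonal to $E''^*$. Then
$$A(a+u+cf_0)=a'+cf_0-\big((v,a')+cs_0^2\big)e_1 .$$
For a suitable $c$ the last term vanishes, and the vector is orthogonal to $E^*$. Hence $A_{E^*}a$ is the $M_E$-component of $a'$, which does not involve $t$.

(c) If $a,b\in M$, $q(b)\ne0$, $1\le j\le 3$ and $c=-(b,a)/q(b)$, then $T(e_j,b)(a+cf_j)=r_ba+cf_j$. Moreover, $T(e_j,b)$ fixes the other two vectors among $f_1,f_2,f_3$. Apply this to the three factors of $A$ in turn.
\end{proof}

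We call a pair $X,Y\in\SO(V_7)\times\SO(V_3)$ \emph{transversal} if $\Delta_E(X^{k_j})$ and $\Delta_E(Y^{l_j})$ are nonzero for all $j$ and all admissible $E$. Such pairs will be constructed in the next section. For the rest of this one we fix a transversal pair and put
$$W(s,t)=w\big(X,\,A(s,t)\,Y\,A(s,t)^{-1}\big),\qquad \det\big(1+zW(s,t)\big)=\sum_{j=0}^{10}c_j(s,t)z^j .$$

We need to know how $W$ behaves at infinity. Given $s\in K^4$, put $\lambda_j=s_j$ if $|s_j|>1$ and $\lambda_j=1$ otherwise, except that we take $\lambda_0=\lambda_1=s_1$ when $|s_0|=|s_1|>1$. Then $s=\lambda\tilde s$ with $\tilde s\in\cO^4$. Let $\bar s\in\C^4$ be the residue of $\tilde s$. Let $E=E(s)$ be the span of the basis vectors on which $d(\lambda)$ has an eigenvalue of absolute value greater than $1$. By construction, $E$ is admissible, $\bar s$ is adapted to $E$, and $d(\lambda)$ is the identity on $M_E$. Also, $E=0$ only if $s\in\cO^4$.

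\begin{lemma}\label{infty}
Let $s\in K^4$, $E=E(s)$, $k=\dim E$, $\mu=\det(d(\lambda)|_E)$ and $B=A(\bar s,t)_{E^*}$. Put
$$\overline W_s(t)=\prod_{j=1}^m (X^{k_j})_E\,B\,(Y^{l_j})_E\,B^{-1}.$$
Then $\mu^{-4m}\det(1+zW(s,t))$ lies in $\cO[t,z]$, and there is $\gamma\in\C^\times$ such that
$$\mu^{-4m}\det\big(1+zW(s,t)\big)\equiv\gamma\, z^k\det\big(1+z\overline W_s(t)\big).$$
\end{lemma}

\begin{proof}
Put $d=d(\lambda)$ and $\tilde A=A(\tilde s,t)$. By \eqref{equi},
$$d^{-1}Wd=\prod_{j=1}^m (d^{-1}X^{k_j}d)\,\tilde A\,(d^{-1}Y^{l_j}d)\,\tilde A^{-1}.$$
The diagonal operators $\mu^{-1}\Lambda d$ and $\mu^{-1}\Lambda d^{-1}$ have entries in $\cO$, and their residues are $\pi_E$ and $\pi_{E^*}$. Hence $\mu^{-4m}\Lambda(d^{-1}Wd)$ has entries in $\cO[t]$. With $\bar A=A(\bar s,t)$, its residue is
$$\prod_{j=1}^m \pi_{E^*}(\Lambda X^{k_j})\,\pi_E(\Lambda\bar A)\,\pi_{E^*}(\Lambda Y^{l_j})\,\pi_E(\Lambda \bar A^{-1}).$$
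This operator maps into $[E^*]\wedge\Lambda M_E$. By Lemma \ref{schur} it acts there as $\gamma\Lambda\overline W_s(t)$, where
$$\gamma=\Delta_{E^*}(\bar A)^{2m}\prod_j\Delta_E(X^{k_j})\Delta_E(Y^{l_j}).$$
Lemma \ref{site}(a) and transversality give $\gamma\in\C^\times$. It remains to take the trace in each degree of $\Lambda V$.
\end{proof}

\begin{corollary}\label{finite}
The map $\Phi:\C^5\to\C^5$, $(s,t)\mapsto(c_1,c_2,c_3,c_4,t)$, is finite.
\end{corollary}

\begin{proof}
If $t\in\cO$ and $s\in K^4\setminus\cO^4$, then $1\le k\le4$, and Lemma \ref{infty} gives $|c_k(s,t)|=|\mu|^{4m}>1$.
\end{proof}

The element $W(s,0)$ lies in $\SO(V_7)\times\SO(V_3)$, so it fixes a nonzero vector in each of $V_7$ and $V_3$. Thus $1-W(s,0)$ has rank at most $8$, and
$$\det\big(1-W(s,t)\big)=t^2P(s,t)$$
for a polynomial $P$. Define a polynomial in $\alpha=(\alpha_1,\dots,\alpha_4)$ by
$$Q(\alpha)=(\operatorname{Tr}_\Phi P)(\alpha,0).$$

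\begin{proposition}\label{norm}
The polynomial $Q$ has degree at most $1$. If $\alpha\in\C^4$ and $Q(\alpha)\ne0$, then every $\chi\in\mathcal H$ beginning with $1+\alpha_1z+\dots+\alpha_4z^4$ equals $\det(1+zW(s,t))$ for some $(s,t)\in\C^5$.
\end{proposition}

\begin{proof}
For $s\in K^4$, Lemma \ref{infty} gives
$$|P(s,0)|\le|\mu|^{4m}=\max_{0\le j\le4}|c_j(s,0)|.$$
By \eqref{trace}, $|Q(\alpha)|\le\max(1,|\alpha_1|,\dots,|\alpha_4|)$ on $K^4$. Taking $\alpha\in\varepsilon^{-1}\C^4$ shows that $\deg Q\le1$.

Now let $\alpha\in\C^4$ with $Q(\alpha)\neq0$. The polynomial $\chi$ is determined by $\alpha$ and $\delta=\chi(-1)$. The ring
$$R=\C[s,t]/(c_1-\alpha_1,\dots,c_4-\alpha_4)$$
is a free $\C[t]$-module of some finite rank $r\ge1$, by Corollary \ref{finite} and flatness. We have to find a point of $\operatorname{Spec}R$ at which $t^2P=\delta$. If $\delta=0$, any point with $t=0$ will do.

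Suppose that $\delta\neq0$ and that there is no such point. Then $\delta-t^2P$ is a unit of $R$. Its norm is a unit of $\C[t]$, that is, a constant. But this norm equals
$$\delta^r-\delta^{r-1}Q(\alpha)\,t^2+O(t^3),$$
a contradiction.
\end{proof}

\section{Products of rotations}\label{rot}

Proposition \ref{norm} is of use only if $Q\ne0$. The aim of this section is to choose $X$ and $Y$ for which this can be verified.

The vectors $p_0=(e_0+f_0)/\sqrt2$, $p_1=i(e_0-f_0)/\sqrt2$, $p_2$, $p_3$ form an orthonormal basis of $M$. We write $\R^3$ for the real span of $p_0,p_1,p_2$. For an orthonormal pair $u_1,u_2$ in $\R^3$ and $\eta\in\R$ put
$$X(u_1,u_2,\eta)=\exp\big(f_1\wedge u_1+f_2\wedge u_2+\eta\,f_1\wedge f_2+f_3\wedge p_3\big).$$
This element belongs to $\SO(V_7)\times\SO(V_3)$.

\begin{lemma}\label{cayley}
Let $X=X(u_1,u_2,\eta)$ and let $k$ be a nonzero integer.
\begin{enumerate}
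\item[(a)] We have $\Delta_{E_0}(X^k)\neq0$. The map $(X^k)_{E_0}$ sends $p_3$ to $-p_3$, and acts on $\R^3$ as the rotation of the oriented plane $\la u_1,u_2\ra$ through the angle $\arg\frac{2\eta i+k}{2\eta i-k}$. This is a half-turn for $\eta=0$ and tends to the identity as $\eta\to\infty$.
\item[(b)] If $(u_1,u_2,\eta)=(p_0,p_2,0)$, then $\Delta_E(X^k)\ne0$ for every admissible $E$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) On $V_3$ the map $X^k$ is $T(f_3,kp_3)$, which contributes the factor $-k^2/2$ to $\Delta_{E_0}$ and the reflection $r_{p_3}$ to $(X^k)_{E_0}$. The line in $\R^3$ orthogonal to $u_1,u_2$ is fixed pointwise. Use coordinate columns on $\la e_1,e_2\ra\oplus\la u_1,u_2\ra\oplus\la f_1,f_2\ra$, and put $J=\left(\begin{smallmatrix}0&-1\\1&0\end{smallmatrix}\right)$. Then
$$X^k(b,a,0)=\big(b,\ a+kb,\ -ka+k(\eta J-k/2)b\big).$$
The matrix $\eta J-k/2$ is invertible, so $\Delta_{E_0}(X^k)\ne0$. The last component vanishes for $b=(\eta J-k/2)^{-1}a$, and then $a+kb=(2\eta J+k)(2\eta J-k)^{-1}a$.

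(b) Here $X^k=T(f_1,kp_0)T(f_2,kp_2)T(f_3,kp_3)$. The isometry interchanging $e_j$ and $f_j$ for all $j$ conjugates it to $A(s,0)$ with $s_0=s_1$, $s_0^2=k/\sqrt2$ and $s_2=s_3=k$. So Lemma \ref{site}(a) applies.
\end{proof}

We take both $X$ and $Y$ of this form, with independent parameters. The parameters range over the connected real analytic manifold $\cP=(\SO(3)\times\R)^2$. Let $o\in\cP$ be the point at which both triples equal $(p_0,p_2,0)$. By Lemma \ref{cayley}(b), the pair $X,Y$ is transversal near $o$.

For $\tau\in\C^\times$ put $v_\tau=\tau e_0+\tau^{-1}f_0$. Note that $q(v_\tau)=1$, and that $v_\tau\in\R^3$ if $|\tau|=1$. For a given point of $\cP$ define isometries of $M$ by
\begin{align*}
B(\tau,t)&=r_{v_\tau+t(p_2+ip_3)}\,r_{p_2}r_{p_3},\\
U(\tau,t)&=\prod_{j=1}^m(X^{k_j})_{E_0}\,B(\tau,t)\,(Y^{l_j})_{E_0}\,B(\tau,t)^{-1}.
\end{align*}
The map $U(\tau,0)$ fixes $p_3$. We denote its restriction to $\la p_0,p_1,p_2\ra$ by $U(\tau)$. If $|\tau|=1$, this is a rotation of $\R^3$. Finally, let $h(\tau)$ be the coefficient of $t^2$ in $-\det(1-U(\tau,t))$.

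\begin{lemma}\label{positive}
As a function on $\cP\times\{|\tau|=1\}$, $h$ is real analytic, nonnegative, and not identically zero.
\end{lemma}

\begin{proof}
Analyticity follows from Lemma \ref{cayley}(a). Fix a point of the domain and write $v=v_\tau$ and $C(t)=r_{v+t(p_2+ip_3)}r_v$. Then $C(0)=1$ and $C'(0)p_3=-iv$. We have
$$U(\tau,t)=\prod_{j=1}^m a_j\,C(t)\,b_j\,C(t)^{-1},$$
where $a_j=(X^{k_j})_{E_0}$ and $b_j=B(\tau,0)(Y^{l_j})_{E_0}B(\tau,0)^{-1}$. Each $a_j$ and $b_j$ rotates $\R^3$ and sends $p_3$ to $-p_3$.

Let $g_j$, $1\le j\le 2m$, be the product of the first $j$ terms of $a_1,b_1,\dots,a_m,b_m$. The derivative of $U(\tau,t)$ at $t=0$ is $Z\,U(\tau,0)$, where $Z$ is the skew operator
$$Z=\sum_{j=1}^{2m}(-1)^{j-1}g_jC'(0)g_j^{-1}.$$
Since $g_j^{-1}p_3=(-1)^jp_3$, the alternating signs cancel when $Z$ is applied to $p_3$:
\begin{equation}\label{sum}
Zp_3=i\sum_{j=1}^{2m}g_jv .
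\end{equation}

If $U(\tau)=1$, then $\det(1-U(\tau,t))=O(t^4)$ and $h(\tau)=0$. Otherwise let $\omega\in\R^3$ be a unit vector on the axis of $U(\tau)$. The kernel of $1-U(\tau,0)$ is $\la\omega,p_3\ra$, and the determinant of $1-U(\tau,0)$ on the orthogonal plane is $3-\tr U(\tau)>0$. The compression of $Z$ to the kernel is a skew $2\times2$ matrix with determinant $(Zp_3,\omega)^2$. Therefore
$$\det(1-U(\tau,t))=\big(3-\tr U(\tau)\big)(Zp_3,\omega)^2\,t^2+O(t^3),$$
and \eqref{sum} gives
\begin{equation}\label{square}
h(\tau)=\big(3-\tr U(\tau)\big)\Big(\sum_{j=1}^{2m}(g_jv,\omega)\Big)^2\ge0 .
\end{equation}

To find a nonzero value, fix $\tau=1$ and use the same $\eta$ for $X$ and $Y$. On $\R^3$ the $a_j$ are rotations about one oriented axis and the $b_j$ about another, and these two axes can be chosen freely. Choose them so that the product of the two half-turns about them has infinite order. Then $U(1)\ne1$ for $\eta=0$. As $U(1)$ is a rational function of $\eta$, we have $U(1)\neq1$ for all large $\eta$.

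For large $\eta$, moreover, every $g_j$ rotates $\R^3$ through an angle less than $\pi/2$. Fix such an $\eta$. Moving both axes by a common rotation conjugates all the $g_j$, so we can arrange that $\omega$ is a positive multiple of $v$. Then every term $(g_jv,\omega)$ in \eqref{square} is positive.
\end{proof}

\begin{remark}
The sum in \eqref{square} is the value of a cocycle paired with a fixed vector. It is the Euclidean version of the invariant introduced by Margulis \cite{Mar} for affine Lorentz transformations.
\end{remark}

\begin{proposition}\label{choice}
There exist a point of $\cP$ and $\tau_0\in\C^\times$ with the following properties.
\begin{enumerate}
\item[(a)] The pair $X,Y$ is transversal.
\item[(b)] $h(\tau_0)>0$.
\item[(c)] $h(\tau)\ge0$ for every $\tau\in\C^\times$ with $\tr U(\tau)=\tr U(\tau_0)$.
\end{enumerate}
\end{proposition}

\begin{proof}
The entries of $r_{v_\tau}$ involve only the powers $\tau^j$ with $|j|\le2$. Hence $\tr U(\tau)$ is a Laurent polynomial with exponents between $-4m$ and $4m$. It is real on the unit circle.

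At $o$, all $(X^{k_j})_{E_0}$ and $(Y^{l_j})_{E_0}$ act on $\R^3$ as $r_{p_0}r_{p_2}$. So there
$$U(\tau)=(r_{p_0}r_{v_\tau})^{2m},\qquad \tr U(\tau)=1+\tau^{4m}+\tau^{-4m}.$$
This takes the values $3$ and $-1$ alternately at the $8m$-th roots of unity. Let $\mathcal N$ be an open neighbourhood of $o$ in which $X,Y$ is transversal and these values remain alternately greater than $2$ and less than $0$. For parameters in $\mathcal N$ and $0<c<2$, the equation $\tr U(\tau)=c$ has at least $8m$ solutions on the unit circle. It therefore has no other solutions in $\C^\times$.

The condition $0<\tr U(\tau)<2$ defines a nonempty open subset of $\mathcal N\times\{|\tau|=1\}$. By Lemma \ref{positive} and the connectedness of $\cP$, this set contains a point with $h>0$. That point satisfies (a) and (b). It satisfies (c) since $h\ge0$ on the unit circle.
\end{proof}

\section{Omitted characteristic polynomials}

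We can now combine the last two sections.

\begin{theorem}\label{hyper}
For every nontrivial word $w$ there is a nonzero linear form $L$ on $\mathcal H$ such that each $\chi\in\mathcal H$ with $\chi(0)=1$ and $L(\chi)\ne0$ equals $\det(1+zg)$ for some $g\in w(\SO_{10})$.
\end{theorem}

\begin{proof}
Take $X,Y,\tau_0$ from Proposition \ref{choice}. By Proposition \ref{norm} we can write $Q=q_0+q_1\alpha_1+\dots+q_4\alpha_4$, and the form $L(\sum c_jz^j)=q_0c_0+\dots+q_4c_4$ has the required property. We only have to show that $Q\ne0$.

Let $s^0=\varepsilon^{-1}(\tau_0,1,1,1)\in K^4$ and define $\alpha\in K^4$ by $\Phi(s^0,0)=(\alpha,0)$. Note that $E(s^0)=E_0$. Consider any $s\in K^4$ with $\Phi(s,0)=(\alpha,0)$. The polynomials $\det(1+zW(s,0))$ and $\det(1+zW(s^0,0))$ are palindromic, agree up to $z^4$, and vanish at $z=-1$. Hence they are equal.

By Lemma \ref{infty}, $\dim E(s)$ is the least index of a coefficient of maximal absolute value in this polynomial. So $\dim E(s)=3$, and the lemma can be rewritten as
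\begin{equation}\label{limit}
\alpha_3^{-1}\det\big(1+zW(s,t)\big)\equiv z^3\det\big(1+z\overline W_s(t)\big).
\end{equation}
Setting $t=0$ shows that $\tr\overline W_s(0)=\tr\overline W_{s^0}(0)$. Setting $z=-1$ shows that $\alpha_3^{-1}P(s,0)$ lies in $\cO$, and that its residue $\rho(s)$ is the coefficient of $t^2$ in $-\det(1-\overline W_s(t))$.

An admissible space of dimension $3$ either has $\dim E'=2$ or equals $E_0$. If $E(s)$ is of the first kind, then $\overline W_s(t)$ is independent of $t$ by Lemma \ref{site}(b), so $\rho(s)=0$.

If $E(s)=E_0$, let $\tau\in\C^\times$ be the residue of $s_0/s_1$. Lemma \ref{site}(c) gives $\overline W_s(t)=U(\tau,t)$. Thus $\tr U(\tau)=\tr U(\tau_0)$, and $\rho(s)=h(\tau)\ge0$ by Proposition \ref{choice}(c). In particular, $\rho(s^0)=h(\tau_0)>0$.

By \eqref{trace},
$$\alpha_3^{-1}Q(\alpha)\equiv\sum_s\operatorname{mult}(s,0)\,\rho(s),$$
and the right-hand side is a positive real number. Hence $Q\neq0$.
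\end{proof}

Since $L$ is linear, it cannot vanish on all the polynomials built from six given pairs of eigenvalues.

\begin{corollary}\label{six}
Let $\xi_1,\dots,\xi_6\in\C$ be distinct. For some $j$ there is $g\in w(\SO_{10})$ with
$$\det(1+zg)=\prod_{l\ne j}(1+\xi_lz+z^2).$$
\end{corollary}

\begin{proof}
At a root of $1+\xi_jz+z^2$, the $j$-th of these six products is the only one that does not vanish. So they form a basis of $\mathcal H$, and $L$ is nonzero on one of them.
\end{proof}

\section{Regular semisimple values}

We first recall the case of $\SL_2$ (cf.\ \cite{BZ}).

\begin{lemma}\label{sl2}
Every semisimple element of $\SL_2$ is the semisimple part of a value of $w$.
\end{lemma}

\begin{proof}
Put $a=\left(\begin{smallmatrix}1&0\\1&1\end{smallmatrix}\right)$ and $b=\left(\begin{smallmatrix}1&s\\0&1\end{smallmatrix}\right)$. Then $\tr w(a,bab^{-1})$ is a polynomial in $s$ with leading term $\prod_j(-k_jl_j)\,s^{2m}$, so it takes all values. Semisimple elements of $\SL_2$ with equal traces are conjugate.
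\end{proof}

Let $g\in\Spin_{2n}$ be semisimple, with eigenvalues $\lambda_1^{\pm1},\dots,\lambda_n^{\pm1}$ on $\C^{2n}$, and put $\xi_j=\lambda_j+\lambda_j^{-1}$. The roots take the values $\lambda_j^{\pm1}\lambda_l^{\pm1}$, $j\ne l$, at $g$. Thus $g$ is regular exactly when $\xi_1,\dots,\xi_n$ are distinct.

\begin{theorem}\label{main}
Let $w$ be a nontrivial word, let $n\ge7$ be odd, and let $g\in\Spin_{2n}$ be semisimple. If at least six of the numbers $\xi_j$ are distinct, then $g$ is the semisimple part of an element of $w(\Spin_{2n})$.
\end{theorem}

\begin{proof}
By Corollary \ref{six}, we can number the eigenvalues so that $\prod_{j\le5}(1+\xi_jz+z^2)$ is attained on $\SO_{10}$. Decompose $\C^{2n}$ into an orthogonal sum of $g$-invariant hyperbolic planes, one for each $\xi_j$. Group the first five planes together and the others in pairs. Since $\Spin_4\cong\SL_2\times\SL_2$, we obtain a homomorphism
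$$\varphi:\Spin_{10}\times(\SL_2)^{n-5}\longrightarrow\Spin_{2n}$$
with finite kernel. Its image contains a maximal torus through $g$, so $g=\varphi(g_0,g_1)$ with $g_0$ and $g_1$ semisimple. If $\zeta$ generates the kernel of $\Spin_{10}\to\SO_{10}$, then $\varphi(\zeta,1)=\varphi(1,\zeta')$ for a central element $\zeta'$ of $(\SL_2)^{n-5}$.

Semisimple elements of $\SO_{10}$ with the same characteristic polynomial are conjugate under $\mathrm O_{10}$, and $w(\SO_{10})$ is stable under this conjugation. Hence the image of $g_0$ in $\SO_{10}$ is the semisimple part of a value of $w$. Lifting the arguments, we get $h_0\in w(\Spin_{10})$ whose semisimple part is $g_0$ or $\zeta g_0$. By Lemma \ref{sl2} there is $h_1\in w((\SL_2)^{n-5})$ whose semisimple part is $g_1$ or $\zeta'g_1$, respectively. Then $\varphi(h_0,h_1)$ is a value of $w$ with semisimple part $g$.
\end{proof}

\begin{corollary}\label{reg}
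Let $G$ be a simple algebraic group of type $D_n$, where $n\ge 7$ is odd. For every nontrivial word $w$, the set $w(G)$ contains all regular semisimple elements of $G$.
\end{corollary}

\begin{proof}
Regular semisimple elements lift to regular semisimple elements of the simply connected cover, so we may assume that $G=\Spin_{2n}$. If $g$ is regular semisimple, then Theorem \ref{main} gives a value $gu$ of $w$, where $u$ is unipotent and commutes with $g$. The centralizer of $g$ is a torus, so $u=1$.
\end{proof}

\begin{remark}
For a fixed $w$, Theorem \ref{hyper} is a first-order statement about the ground field. It therefore holds over every algebraically closed field of characteristic $0$ or of characteristic greater than some $p(w)$. The deduction of Corollary \ref{reg} from it only requires that the characteristic does not divide $2\prod k_jl_j$. So the corollary is also valid in large positive characteristic, with a bound that is independent of $n$.
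\end{remark}

The proof of Theorem \ref{main} needs six pairs of eigenvalues from which to select five. In type $D_5$ no selection is possible, and we obtain only Theorem \ref{hyper}. The following question remains open.

\begin{question}
Does every nontrivial word attain on $\SO_{10}$ also the polynomials $\chi$ with $\chi(0)=1$ and $L(\chi)=0$? Does it attain every characteristic polynomial on $\SL_3$ and on $\SL_4$?
\end{question}

A positive answer for $\SL_4$ would settle $A_3$ and $D_5$. A positive answer for $\SL_3$ would settle $A_2$, and also $E_6$ through its subgroup of type $A_2\times A_2\times A_2$.

\begin{thebibliography}{9}

\bibitem{BZ} T. Bandman, Yu. G. Zarhin, Surjectivity of certain word maps on $PSL(2,\C)$ and $SL(2,\C)$, {\em Eur. J. Math.} {\bf 2} (2016), 614--643.

\bibitem{Bo} A. Borel, On free subgroups of semi-simple groups, {\em Enseign. Math.} {\bf 29} (1983), 151--164.

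\bibitem{GKP1} N. Gordeev, B. Kunyavskii, E. Plotkin, Word maps, word maps with constants and representation varieties of one-relator groups, {\em J. Algebra} {\bf 500} (2018), 390--424.

\bibitem{GKP2} N. Gordeev, B. Kunyavskii, E. Plotkin, Geometry of word equations in simple algebraic groups over special fields, {\em Russian Math. Surveys} {\bf 73} (2018), 753--796; arXiv:1808.02303.

\bibitem{KKP} A. Kanel-Belov, B. Kunyavskii, E. Plotkin, Word equations in simple groups and polynomial equations in simple algebras, {\em Vestnik St. Petersburg Univ. Math.} {\bf 46} (2013), 3--13; arXiv:1304.5052.

\bibitem{Mar} G. A. Margulis, Free properly discontinuous groups of affine transformations, {\em Dokl. Akad. Nauk SSSR} {\bf 272} (1983), 785--788.

\bibitem{Mat} H. Matsumura, {\em Commutative Ring Theory}, Cambridge University Press, 1986.

\end{thebibliography}

\end{document}
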